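\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\sd}{\operatorname{sd}}
\begin{document}
\title{Local decorrelation and long-time locking of the two fluxes
in 2d turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The joint statistics of the energy and enstrophy fluxes in the double
cascade, so far known from simulations, is studied analytically. Two
inequalities are proved for every stationary state of the randomly
forced two-dimensional Navier--Stokes equations with friction. If the
sixth moments of the flow do not exceed Kraichnan's predictions, the
first inequality makes the covariance of the two local fluxes vanish as
a power of the scale separation. Under the same condition, and for
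monochromatic forcing, the second makes the correlation coefficient of
the fluxes, integrated over the box and over a friction time, tend to
$-1$. The two cascades are then locally uncorrelated, but they are not
independent.
\end{abstract}

\maketitle

An ideal two-dimensional fluid conserves both energy and enstrophy.
From this Kraichnan \cite{K67} predicted that a fluid stirred at a scale
$\ell_f$ sends its energy input $\varepsilon$ to large scales, with
spectrum $E(k)\sim\varepsilon^{2/3}k^{-5/3}$, and its enstrophy input
$\eta$ to small scales, with $E(k)\sim\eta^{2/3}k^{-3}$ up to a logarithm
\cite{K71,FL94}. The theory fixes the mean value of each flux. It does
not say how the two fluxes fluctuate together.

The mean values are expressed by third-order laws \cite{B99,L99}. These
have been proved under the hypothesis of weak anomalous dissipation
\cite{BCPW20} and recently carried over to related models
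\cite{LLW26,CHS26}. The joint fluctuations have been studied numerically.
Boffetta \cite{B07} resolved both cascades in one flow and compared the
local energy flux at a scale $r_1>\ell_f$ with the local enstrophy flux
at a scale $r_2<\ell_f$. He found a correlation coefficient
$C(r_1,r_2)\simeq-0.15$. Boffetta and Musacchio \cite{BM10} obtained
$-0.17$ at resolution $32768^2$. Both papers read this as a sign that
the cascades are independent.

These measurements leave the asymptotic behavior open. They were made at
$r_1\le2.5\,\ell_f$, where the fluxes fluctuate strongly: the published
ratios of mean to standard deviation imply covariances about $4.3$ and
$5.6$ times the product of the mean fluxes. Locality estimates
\cite{E05,G08} limit which scales contribute to a flux, and not how the
large scales modulate it. We know of no derivation of the decorrelation.

Here we prove two inequalities that hold in every stationary state, and
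evaluate them under upper bounds of Kraichnan type on one-point moments.
The first shows that the covariance of the local fluxes vanishes even in
units of $\varepsilon\eta$, and gives a rate. The second shows that the
fluxes accumulated over a long time become perfectly anticorrelated, so
that independence is incompatible with Kraichnan scaling. The moment
bounds are a hypothesis, as weak anomalous dissipation is for the
third-order laws, and we do not prove them. No closure is used and no
new simulation is reported.

We consider a zero-mean incompressible flow in a periodic square of side
$L$, with vorticity $\omega$, governed by
\begin{equation}
du+(u\cdot\nabla u+\nabla p)\,dt=(\nu\Delta-\alpha)u\,dt+dW .
\label{ns}
\end{equation}
The forcing $W=\sum_{k\ne0}W_k(t)e^{ik\cdot x}$ is a real,
divergence-free, homogeneous Wiener process with
$\langle|W_k(t)|^2\rangle=2\varepsilon_kt$ and rapidly decreasing
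$\varepsilon_k$. Thus $\varepsilon=\sum\varepsilon_k$ and
$\eta=\sum k^2\varepsilon_k$. We choose units with $\varepsilon=\ell_f=1$
and $1/4\le\eta\le4$, and take $0<\alpha,\nu\le1$. The friction and
viscous scales are $\ell_\alpha=\alpha^{-3/2}$ and $\ell_d=\nu^{1/2}$.
Stationary solutions are smooth, and their Sobolev norms have finite
moments of all orders \cite{KS12}. This justifies the uses of It\^o's
formula below.

A bar denotes the average over the box, $\langle\cdot\rangle$ the average
over box and ensemble, and $\sd$ the standard deviation. We put
$\|F\|_n=\langle|F|^n\rangle^{1/n}$. The sign $\lesssim$ hides a
numerical constant, which may depend on the forcing profile only where a
profile is specified.

The local fluxes are those of Refs.~\cite{B07,C03,C06}. Let
$F_r=G_r\star F$, where $G_r$ is the Gaussian with Fourier transform
$e^{-k^2r^2/2}$. Then
\begin{equation}
\Pi^{(e)}_r=-\tau_r:\nabla u_r,\qquad
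\Pi^{(z)}_r=-\sigma_r\cdot\nabla\omega_r ,
\end{equation}
with $\tau_r=(u\otimes u)_r-u_r\otimes u_r$ and
$\sigma_r=(u\omega)_r-u_r\omega_r$. We fix $r_2\le1\le r_1\le L$ and
define
\begin{gather}
\Omega=\max(1,\|\omega\|_6),\qquad U=\max(\Omega,\|u\|_6),\nonumber\\
K=\max\Big(1,\ \sup_{s\le r_1}s^{2/3}\|\omega_s\|_6\Big),\qquad
\gamma=\alpha+\frac{\nu}{r_2^2}.
\end{gather}
These numbers are finite in any stationary state. The classical theory
predicts $K\sim1$, $U\sim\alpha^{-1/2}$ and $\Omega\sim|\ln\nu|^{1/3}$
\cite{K67,K71,FL94}. We say that a family of states with $\alpha\to0$
and $\nu=\alpha^a$, $a>1$ fixed, obeys the \emph{Kraichnan bounds} if
\begin{equation}
K+\Omega+\alpha^{1/2}U\le\alpha^{-o(1)} .
\label{kb}
\end{equation}
Only upper bounds are required, so a steepening of the direct range is
harmless. Simulations support (\ref{kb}) in the inverse range
\cite{BCV00,BM10}, although departures associated with vortices are also
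reported \cite{MB26}. Our inequalities are explicit in $K$, $\Omega$ and
$U$, and their consequences survive departures by a small enough power.

The first result concerns the fluxes at the same point and time.
\emph{Let $|g'|,|g''|\le1$ and $b^2=L^2\sum k^2\varepsilon_k^2$. In every
stationary state}
\begin{align}
\big|\Cov\big(g(\Pi^{(e)}_{r_1}),\Pi^{(z)}_{r_2}\big)\big|
\lesssim{}&K^4\Omega^2
\Big[\frac{\ln(2\Omega r_1)+\nu\Omega^2}{r_1^{2/3}}+\gamma\Big]
\nonumber\\
&+\frac{K^2\Omega}{r_1^{1/3}}\min\Big(1,\frac{b}{r_1}\Big).
\label{one}
\end{align}
If $\varepsilon_k$ has a fixed smooth profile, such as the Gaussian
forcing of Ref.~\cite{B07}, then $b\lesssim1$ for large $L$. Under
(\ref{kb}) and for $r_1\le\ell_\alpha$, the choice $g(x)=x$ gives
\begin{equation}
\frac{|\Cov(\Pi^{(e)}_{r_1},\Pi^{(z)}_{r_2})|}{\varepsilon\eta}
\le\alpha^{-o(1)}\Big[\Big(\frac{\ell_f}{r_1}\Big)^{2/3}
+\Big(\frac{\ell_d}{r_2}\Big)^{2}\Big].
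\label{rate}
\end{equation}
For any other forcing the same holds with $1/3$ in place of $2/3$.

The right side vanishes when $r_1/\ell_f$ and $r_2/\ell_d$ grow like
powers of $1/\alpha$. Hence $C(r_1,r_2)\to0$, provided the standard
deviations of the fluxes stay bounded below in units of $\varepsilon$
and $\eta$. In Refs.~\cite{B07,BM10} they are four to seven times the
means. Because $g$ is arbitrary, the mean of the enstrophy flux
conditioned on the energy flux also becomes constant, in the weak sense.
Neither isotropy nor any mixing property is assumed.

To prove (\ref{one}) we test the local enstrophy balance against the
energy flux. Testing a conservation law against another observable also
underlies the exact relations of Ref.~\cite{FFO10}. The main task here is
to show that $\Pi^{(e)}_{r_1}$ evolves on the slow time $r_1^{2/3}$,
although $\tau_{r_1}$ contains all the smaller and faster scales.

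We begin with kinematic estimates, using increments as in
Ref.~\cite{E05}. For $s\le r_1$ put
\[
v(y)=u(x+y)-u_s(x),\qquad \av{F}=\int G_s(y)F(y)\,d^2y .
\]
Then $\av{v}=0$, $\tau_s=\av{v\otimes v}$ and
$\sigma_s=\av{v\,\omega(x+y)}$. The Calder\'on--Zygmund inequality, whose
constants do not depend on $L$, gives
$\|\nabla u_s\|_6\lesssim\min(\Omega,Ks^{-2/3})$. Each further derivative
costs a factor $1/s$, because $G_s=G_{s/\sqrt2}\star G_{s/\sqrt2}$.
Integrating $\partial_su_s=s\Delta u_s$ from zero, we obtain
$\|u-u_s\|_6\lesssim Ks^{1/3}$, and therefore
\begin{equation}
\|v(y)\|_6\lesssim Ks^{1/3}(1+|y|/s).
\label{inc}
\end{equation}
For any constant vector $u_0$,
\[
\tau_s=G_s\star(u-u_0)^{\otimes2}-(u_s-u_0)^{\otimes2}.
\]
We differentiate this identity, put the derivatives of the first term on
$G_s$, and then set $u_0=u_s(x)$. By (\ref{inc}),
\begin{equation}
\|\nabla^m\tau_s\|_3\lesssim K^2s^{2/3-m},\qquad m=0,1,2 .
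\label{tau}
\end{equation}
The pressure satisfies $-\Delta p=\operatorname{tr}(\nabla u)^2$ and
$-\Delta p_s=\operatorname{tr}(\nabla u_s)^2+\nabla\nabla:\tau_s$. The
Calder\'on--Zygmund inequality, applied to each equation, yields
\begin{equation}
\|\nabla\nabla p_s\|_3\lesssim\min(\Omega^2,K^2s^{-4/3}).
\label{pre}
\end{equation}

From now on $v$ and $\av{\cdot}$ refer to the scale $r=r_1$. The
velocity--pressure correlation can be written as an integral over
scales, as Johnson did for the stress \cite{J20}:
\[
\av{v_i\,\partial_jp(x+y)}=\int_0^r\!2s\,G_{\sqrt{r^2-s^2}}\star
\big(\partial_lu_{s,i}\,\partial_l\partial_jp_s\big)\,ds .
\]
This follows by differentiating
$G_{\sqrt{r^2-s^2}}\star(u_{s,i}\,\partial_jp_s)$ with respect to $s$.
Using (\ref{pre}) and splitting the integral at $s=\Omega^{-3/2}$,
\begin{align}
\big\|\av{v_i\,\partial_jp}\big\|_2
&\lesssim\int_0^r s\min(\Omega^3,K^3s^{-2})\,ds\nonumber\\
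&\lesssim K^3\ln(2\Omega r).
\label{log}
\end{align}
The fast scales thus cost only a logarithm.

Next we follow the energy flux along the filtered flow. For a field $F$,
define $\D F$ by writing $dF=(\D F-u_r\cdot\nabla F)\,dt$ plus a
martingale increment. Equation (\ref{ns}) gives
\[
\D v=-v\cdot\nabla_yv-\nabla p(x+y)+(\nu\Delta_y-\alpha)v ,
\]
up to terms independent of $y$. Those terms do not contribute to
$\tau=\tau_r$, since $\av{v}=0$. One integration by parts in $y$ gives
the following form of Germano's stress equation \cite{G92}:
\begin{align}
\D\tau_{ij}={}&-r^{-2}\av{(y\cdot v)v_iv_j}
-\av{v_i\partial_jp+v_j\partial_ip}+I_{ij}\nonumber\\
&+\nu\av{\Delta_y(v_iv_j)-2\partial_lv_i\,\partial_lv_j}
-2\alpha\tau_{ij}.
\end{align}
The It\^o term $I$ is a nonnegative matrix of trace at most $2$. Moving
$\Delta_y$ onto $G_r$ and using (\ref{inc}) and (\ref{log}), we find
\[
\|\D\tau\|_2\lesssim K^3\ln(2\Omega r)+\nu\Omega^2+\gamma K^2r^{2/3}.
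\]
The filtered gradient $A_{ij}=\partial_ju_{r,i}$ obeys
\[
\D A=-A^2-\nabla\nabla p_r-\nabla(\nabla\cdot\tau)+(\nu\Delta-\alpha)A ,
\]
so that $\|\D A\|_3\lesssim K^2r^{-4/3}+\gamma Kr^{-2/3}$ by (\ref{tau})
and (\ref{pre}).

Write $\Phi=\Pi^{(e)}_{r_1}=-\tau:A$. The martingale parts of
$d\tau_{ij}$ and $dA_{ij}$ are $\av{v_i\,dW_j+v_j\,dW_i}$ and
$r^{-2}\av{y_j\,dW_i}$, with $W$ evaluated at $x+y$. By the
Cauchy--Schwarz inequality, their covariation per unit time is
$\lesssim\av{|v|^2}^{1/2}/r$, which has norm $\lesssim Kr^{-2/3}$. The
martingale part of $d\Phi$ is $\av{h\cdot dW}$, where
\[
h_i=-(A_{ij}+A_{ji})v_j-r^{-2}\tau_{ij}y_j .
\]
Its variance per unit time is at most $2H^2$, where $H=\av{|h|^2}^{1/2}$
satisfies $\|H\|_3\lesssim K^2r^{-1/3}$.

Now let $\Psi=g(\Phi)-\langle g(\Phi)\rangle$. It\^o's formula gives
$|\D\Psi|\le|\D\Phi|+H^2$. H\"older's inequality and the estimates above
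then give
\begin{gather}
\|\D\Psi\|_{3/2}\lesssim
K^4r^{-2/3}\big[\ln(2\Omega r)+\nu\Omega^2\big]+K^3\gamma,\nonumber\\
\|\Psi\|_2\lesssim K^3,\qquad\|\nabla\Psi\|_2\lesssim K^3/r .
\label{slow}
\end{gather}

It remains to use enstrophy conservation. Let a tilde denote filtering
at $r_2$, and put $\tilde\sigma=\sigma_{r_2}$, $z=\tilde\omega^2/2$ and
$\xi=\nabla\times W$. The local balance reads
\begin{align*}
dz={}&\big[\tilde\eta-\Pi^{(z)}_{r_2}
-\nabla\cdot(\tilde uz+\tilde\omega\tilde\sigma)\\
&\ +\tilde\omega(\nu\Delta-\alpha)\tilde\omega\big]dt
+\tilde\omega\,d\tilde\xi ,
\end{align*}
where the injection rate $\tilde\eta$ is a constant. Since
$\langle\Psi z\rangle$ does not depend on time and
$\langle\Psi\rangle=0$, we obtain the exact relation
\begin{align}
\langle\Psi\,\Pi^{(z)}_{r_2}\rangle={}&\langle z\,\D\Psi\rangle
+\big\langle[(\tilde u-u_r)z+\tilde\omega\tilde\sigma]
\cdot\nabla\Psi\big\rangle\nonumber\\
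&+\langle\Psi\,\tilde\omega(\nu\Delta-\alpha)\tilde\omega\rangle
+\langle g'(\Phi)\,\tilde\omega\av{h\cdot c}\rangle .
\label{sum}
\end{align}
Here $c(y)$ is the covariance per unit time of $W(x+y)$ and
$\tilde\xi(x)$. The left side is the covariance in (\ref{one}).

The first three terms on the right are bounded by (\ref{slow}) together
with
\begin{gather*}
\|z\|_3\le\Omega^2,\qquad
\|\tilde\omega(\nu\Delta-\alpha)\tilde\omega\|_2\lesssim\gamma\Omega^2,\\
\|(\tilde u-u_r)z+\tilde\omega\tilde\sigma\|_2\lesssim Kr^{1/3}\Omega^2 .
\end{gather*}
They give the first line of (\ref{one}). The last term is at most
$\Omega\|H\|_3\av{|c|^2}^{1/2}$. We have $|c|\le2\sqrt\eta$. Also, the
integral of $|c|^2$ over the box is at most $4b^2$ by Parseval's
identity, and the periodized $G_r$ is $\lesssim r^{-2}$. Hence
$\av{|c|^2}^{1/2}\lesssim\min(1,b/r)$, which completes the proof of
(\ref{one}).

The picture changes when the fluxes are accumulated over space and time.
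Define
\[
J_E=\int_0^T\overline{\Pi^{(e)}_{r_1}}\,dt,\qquad
J_Z=\int_0^T\overline{\Pi^{(z)}_{r_2}}\,dt ,
\]
and the weights $m^E_k=1-e^{-k^2r_1^2}$ and $m^Z_k=k^2e^{-k^2r_2^2}$. For
$X=E,Z$ put
\begin{gather*}
S_X=\tfrac12\sum m^X_k|\hat u_k|^2,\qquad
dM_X=\sum m^X_k\hat u_k^*\cdot dW_k,\\
D_X=\sum(\alpha+\nu k^2)m^X_k|\hat u_k|^2,
\end{gather*}
with $M_X(0)=0$. Thus $S_E$ is the energy below the scale $r_1$, $S_Z$ is
the enstrophy above $r_2$, and $D_X$ are their dissipation rates. Their
balances are
\begin{equation}
\mp J_X=T\sum\varepsilon_km^X_k+M_X(T)-S_X\big|_0^T-\int_0^TD_X\,dt ,
\label{bal}
\end{equation}
with the upper sign for $X=E$. We measure the fluctuations of storage and
dissipation by
\[
V=\sum_{X}\big[\sd(S_X)+\gamma^{-1}\sd(D_X)\big].
\]
Since $S_E=\frac12\overline{\operatorname{tr}\tau}$,
$D_E\le2\alpha S_E+\nu\overline{\omega^2}$,
$S_Z\le\overline{\omega^2}$ and $D_Z\le\gamma\overline{\omega^2}$, we
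always have
\begin{equation}
V\lesssim K^2r_1^{2/3}+\Omega^2 .
\label{V}
\end{equation}
The injection martingales have covariances $Tq_{XY}$, where
\[
q_{XY}=2\sum\varepsilon_k\langle|\hat u_k|^2\rangle m^X_km^Y_k .
\]
Let $q=\min(q_{EE},q_{ZZ})$ and $\rho=q_{EZ}/\sqrt{q_{EE}q_{ZZ}}$.

The second result is as follows. \emph{In every stationary state and for
every $T>0$,}
\begin{equation}
|\Corr(J_E,J_Z)+\rho|\le\frac{2(2+\gamma T)V}{\sqrt{qT}} .
\label{two}
\end{equation}
\emph{Suppose that the forcing is confined to $1/2\le|k|\le2$. If it acts
with equal strength on $N$ wavevectors, then}
\begin{equation}
q\gtrsim N^{-4/3}(U^2\Omega)^{-2/3}.
\label{qa}
\end{equation}
\emph{If instead $\varepsilon_k\propto f(|k|)$ with a fixed smooth
profile $f$, and $L$ is large, then}
\begin{equation}
q\gtrsim L^{-2}\Omega^{-4}.
\label{qb}
\end{equation}

Inequality (\ref{two}) is a finite-time, two-invariant version of the
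known equality between the zero-frequency spectra of injection and
dissipation \cite{F04,AN18}. By (\ref{bal}), the centered variable
$\mp(J_X-\langle J_X\rangle)$ differs from $M_X(T)$ by a remainder of
norm at most $2\sd(S_X)+T\sd(D_X)$. The two norms add up to at most
$(2+\gamma T)V$, while $\|M_X(T)\|_2\ge\sqrt{qT}$. For nonzero vectors in
a Hilbert space,
\[
\Big\|\frac{F}{\|F\|}-\frac{M}{\|M\|}\Big\|\le\frac{2\|F-M\|}{\|M\|}.
\]
Applying this to both fluxes proves (\ref{two}). If either $J_X$ has zero
variance, the right side of (\ref{two}) is at least $2$ and nothing is
asserted.

The lower bounds on $q$ make (\ref{two}) useful. They say that the
turbulence cannot empty the forced modes so quickly that the injection
stops fluctuating. On the band $1/2\le|k|\le2$ both weights $m^X_k$ are
bounded below, so $q\gtrsim\sum\varepsilon_k\langle|\hat u_k|^2\rangle$.

To prove (\ref{qa}), let $e(x)$ be a real forced Fourier mode with
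$\overline{|e|^2}=1$, and let $w=\overline{e\cdot u}$. Then
\[
dw=(\beta-\lambda w)\,dt+\sqrt{2/N}\,dB,\qquad
\beta=\overline{u_iu_j\partial_je_i},
\]
where $\lambda=\alpha+\nu k^2\le5$ and $B$ is a standard Brownian motion
with $B(0)=0$. A direct bound on $\beta$ is too crude, so we use the fact
that $\beta$ varies slowly. We have $d\beta=\overline{F\cdot du}$, with
$F_i=(\partial_je_i+\partial_ie_j)u_j$ and $|F|\lesssim|u|$. The It\^o
correction vanishes because $\nabla e$ has zero mean.

Insert (\ref{ns}) in $d\beta$, removing the pressure by the Leray
projection, which is an $L^2$ contraction, and integrating the viscous
term once by parts. By H\"older's inequality the drift of $\beta$ has
norm $\|\cdot\|_2\lesssim U^2\Omega$. Its martingale part has mean
variance $\lesssim U^2/N$ per unit time. Therefore
\[
\|\beta(t)-\beta(0)\|_2\lesssim tU^2\Omega+U\sqrt{t/N}.
\]
Since $B$ is independent of the initial state, the function
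$\mu(t)=\langle w(t)B(t)\rangle$ satisfies $\mu(0)=0$ and
\[
\dot\mu=\sqrt{2/N}-\lambda\mu
+\big\langle[\beta(t)-\beta(0)]B(t)\big\rangle .
\]
The last term is $\lesssim t^{3/2}U^2\Omega+tU/\sqrt N$ in modulus. Set
\[
t_*=c_0N^{-1/3}(U^2\Omega)^{-2/3},
\]
with a small numerical constant $c_0$, and note that $t_*U\le c_0$. For
$t\le t_*$ we then have $\dot\mu\ge N^{-1/2}-\lambda\mu$, whence
$\mu(t_*)\gtrsim t_*/\sqrt N$. The Cauchy--Schwarz inequality gives
\[
\langle w^2\rangle\ge\mu(t_*)^2/t_*\gtrsim t_*/N .
\]
Summing over the $N$ real forced modes with weight $1/N$ gives
(\ref{qa}).

To prove (\ref{qb}), normalize $\max f=1$, so that $\varepsilon_k$ is
comparable to $L^{-2}f(|k|)$. Let $\chi$ be the kernel with Fourier
transform $f$, and let $\zeta=\chi\star\omega$. Stationarity of
$\langle\zeta^2\rangle$ gives
\[
1\lesssim\sum f^2k^2\varepsilon_k
\le\langle\zeta\;\chi\star(u\cdot\nabla\omega)\rangle+5\|\zeta\|_2^2 .
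\]
The field $u\cdot\nabla\zeta$ is orthogonal to $\zeta$, and it differs
from $\chi\star(u\cdot\nabla\omega)$ by the commutator
\[
\int\nabla\chi(y)\cdot[u(x-y)-u(x)]\,\omega(x-y)\,d^2y .
\]
This has norm $\|\cdot\|_2\lesssim\|\nabla u\|_4\|\omega\|_4
\lesssim\Omega^2$. Since $\|\zeta\|_2\le\Omega$, we obtain
$1\lesssim\Omega^2\|\zeta\|_2$. Finally $f\ge f^2$ implies
$q\gtrsim L^{-2}\|\zeta\|_2^2$, which proves (\ref{qb}).

The number $\rho$ is close to one for any narrow band. Let
$\theta_k=m^Z_k/m^E_k$ lie in $[\theta_-,\theta_+]$ on the forced modes.
Summing $(\theta_k-\theta_-)(\theta_+-\theta_k)\ge0$ with the weights of
$q_{EE}$ gives
\[
(\theta_-+\theta_+)q_{EZ}\ge q_{ZZ}+\theta_-\theta_+q_{EE}
\ge2\sqrt{\theta_-\theta_+q_{EE}q_{ZZ}},
\]
which is Cassels' inequality. As $r_1\to\infty$ and $r_2\to0$ we have
$\theta_k\to k^2$. For a band $k_-\le|k|\le k_+$ it follows that
\begin{equation}
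\liminf\rho\ge\frac{2k_-k_+}{k_-^2+k_+^2}.
\label{rho}
\end{equation}
This exceeds $0.995$ for a band of relative width $10\%$. For
monochromatic forcing $\rho=1$ exactly, because the two injections are
proportional, a fact long used to constrain mean dissipation rates
\cite{CFM94,TS02}.

We now impose the Kraichnan bounds, and take $r_2^2\ge\nu/\alpha$ and
$T=1/\alpha$. Consider first monochromatic forcing with
$N\le\alpha^{-o(1)}$. By the divisor bound, this covers a full circle of
lattice wavevectors whenever $L$ is at most a power of $1/\alpha$.
Equations (\ref{V})--(\ref{qa}) give
\begin{equation}
1+\Corr(J_E,J_Z)\le\alpha^{1/6-o(1)}\,r_1^{2/3}.
\label{lock}
\end{equation}
In particular, let $r_1=\alpha^{-\kappa}$ with $0<\kappa<1/4$, and let
$r_2=(\nu/\alpha)^{1/2}$. Averaging (\ref{bal}) and using (\ref{one}) and
(\ref{lock}), we find that the bounds (\ref{kb}) alone imply, at the same
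pair of scales,
\begin{gather}
\langle\Pi^{(e)}_{r_1}\rangle\to-\varepsilon,\qquad
\langle\Pi^{(z)}_{r_2}\rangle\to\eta,\nonumber\\
\Cov(\Pi^{(e)}_{r_1},\Pi^{(z)}_{r_2})\to0,\qquad
\Corr(J_E,J_Z)\to-1 .
\label{main}
\end{gather}

When many modes are forced the injection self-averages, and one must
know that the storage does so too. For a smooth band, (\ref{two}) and
(\ref{qb}) give
\begin{equation}
|\Corr(J_E,J_Z)+\rho|\le\alpha^{1/2-o(1)}\,LV .
\label{many}
\end{equation}
The same bound follows from (\ref{qa}) for a shell one lattice spacing
thick, where $N\lesssim L$, if $L\ge\ell_\alpha$. In that case
$\rho\to1$ as $r_1\to\infty$ and $r_2\to0$. The product $LV$ stays finite
in a large box when the densities of $S_X$ and $D_X$ have finite
correlation lengths. Locking therefore holds for these forcings under the
additional hypothesis $LV\le\alpha^{-\delta}$ with $\delta<1/2$. The
dimensional estimate $LV\sim r_1^{5/3}$, which we do not prove, suggests
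that this allows scales $r_1\ll\alpha^{-3/10}$.

In conclusion, upper bounds of Kraichnan type on sixth moments imply the
local decorrelation indicated by the simulations of
Refs.~\cite{B07,BM10}, with the explicit rate (\ref{rate}). For
monochromatic forcing the same bounds exclude independence of the two
cascades: their accumulated fluxes become perfectly anticorrelated,
because both carry the fluctuations of a single source. We have not
proved the Kraichnan bounds themselves, the optimality of the exponents,
or the factorization of the full one-point joint distribution. The
locking can be tested by recording two box-averaged fluxes over many
friction times.

\end{document}
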